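\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Alg}{{\mathsf{Alg}}}
\newcommand{\Add}{{\mathsf{Add}}}
\newcommand{\Gpd}{{\mathsf{Gpd}}}
\newcommand{\Grp}{{\mathsf{Grp}}}
\newcommand{\CGrp}{{\mathsf{CGrp}}}
\newcommand{\Sp}{{\mathsf{Sp}}}
\newcommand{\Lie}{{\mathsf{Lie}}}
\newcommand{\FMP}{{\mathsf{FMP}}}
\newcommand{\Fun}{{\mathrm{Fun}}}
\newcommand{\Map}{{\mathrm{Map}}}
\newcommand{\Nat}{{\mathrm{Nat}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
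\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Cobar}{{\mathrm{Cobar}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\map}{{\mathbf{map}}}
\newcommand{\Cech}{{\check C}}
\newcommand{\Om}{{\Omega}}
\newcommand{\bOm}{{\boldsymbol\Omega}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bul}{{\bullet}}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{condG}{Condition (G)}
\newtheorem*{condL}{Condition (L)}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Which $\infty$-categories do homotopy algebras form?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the $\infty$-categories of homotopy algebras in characteristic zero without referring to operations or to underlying complexes. An $\infty$-category is equivalent to that of algebras over a colored dg operad if and only if it is compactly generated, the higher homotopy groups of its mapping spaces are rational, and the \v Cech nerve identifies its morphisms with its groupoid objects. In the pointed case, the last axiom may be replaced by the requirement that the loop functor is an equivalence onto group objects. This is a non-linear version of the theorems of Keller and Schwede--Shipley on categories of modules. We deduce a necessary and sufficient condition for a deformation context to admit a Lurie--Pridham correspondence. Finally, we show that the axioms alone produce mapping Lie algebras, and we use these to prove an embedding theorem for small $\infty$-categories.
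\end{abstract}

\section{Introduction}

Our starting point is the question ``What do homotopy algebras form?'' raised by V. Dolgushev, A. Hoffnung and C. Rogers in \cite{DHR}. They answer it by a construction. For a cooperad $\cC$, they enrich the category of $\Cobar(\cC)$-algebras in $L_\infty$-algebras, and they integrate this enrichment to an $\infty$-category. Here we solve the converse problem: we determine which $\infty$-categories are $\infty$-categories of homotopy algebras.

For structures with only unary operations the solution is classical. By the work of B. Keller \cite{Keller}, S. Schwede and B. Shipley \cite{SS}, \cite{Shipley}, the derived $\infty$-categories of small dg categories over $\bbQ$ are exactly the compactly generated rational stable $\infty$-categories. Recall that a pointed $\infty$-category $\cX$ with finite limits is stable when the loop functor $\cX\to\cX$ is an equivalence.

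A loop object is always a group, so the loop functor lifts to a functor $\cX\to\Grp(\cX)$. We prove that replacing $\cX$ by $\Grp(\cX)$ in the definition of stability takes us precisely from modules to homotopy algebras:
\begin{quote}
\emph{A pointed $\infty$-category $\cX$ is the $\infty$-category of algebras over a colored dg operad in characteristic zero if and only if it is compactly generated and rational, and the loop functor $\cX\to\Grp(\cX)$ is an equivalence.}
\end{quote}
Here ``rational'' means that the homotopy groups $\pi_n$, $n\ge2$, of all mapping spaces are $\bbQ$-vector spaces. Operads with constants, such as that of unital algebras, are covered as well: one drops the base point and uses groupoids in place of groups. The full statement is Theorem \ref{thm:main}.

The axioms are properties of $\cX$, and they provide neither a forgetful functor nor a tensor product. They also do not say that geometric realizations commute with products or with base change. So the proof has three tasks. First, we construct underlying complexes by applying Quillen's rational homotopy theory to the mapping spaces of $\cX$. Second, we show that this forgetful functor preserves geometric realizations. This is the central step, and it is based on reconstructing a diagram in $\cX$ from its double loop object. Third, we show that $\cX$ is recovered from the dg operad of natural operations on the underlying complexes. No nilpotence, completeness or boundedness assumption is made on the algebras.

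The plan is the following. Section \ref{sec:prereq} contains the axioms, the statement of the main theorem and the proof of its easy half. In Section \ref{sec:analytic}, we give a criterion for a functor between rational stable $\infty$-categories to be a direct sum of homogeneous functors. The first two tasks are carried out in Section \ref{sec:underlying} and the third one in Section \ref{sec:operad}. Section \ref{sec:FMP} gives applications, in particular to formal moduli problems. In Section \ref{sec:Lie}, we return to the theme of \cite{DHR} and derive the existence of mapping Lie algebras from the axioms. One computation with natural transformations is postponed to Appendix \ref{app:Theta}.

\paragraph{Which algebras count as homotopy algebras?}
We allow algebras in unbounded complexes over any colored dg operad. In characteristic zero, such an operad can be replaced by a quasi-free one without changing the $\infty$-category of algebras \cite{Hinich}. So these are the homotopy algebras in the wider sense mentioned in the introduction to \cite{DHR}. We work over $\bbQ$. Algebras over a dg operad over any other field of characteristic zero satisfy the same axioms, for the same reasons, so they give no further $\infty$-categories.

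\paragraph{Is characteristic zero essential?}
Yes. Without the rationality axiom the theorem is false, even if one allows operads in spectra. See Example \ref{ex:p}.

\subsubsection*{Related work}

The necessity of our axioms is essentially known. D. Gaitsgory and N. Rozenblyum \cite[Chapters 5 and 6]{GR} show that looping identifies algebras over a reduced operad with group objects, that loop objects are trivial algebras, and that formal groupoids have effective quotients. These results suggested the axioms. To our knowledge, their sufficiency is new.

The closest method is that of G. Heuts \cite{Heuts}, who identifies $v_n$-periodic spaces with spectral Lie algebras. There the forgetful functor is the Bousfield--Kuhn functor, which is monadic by \cite{EHMM}. The monad is recognized as an operad through a proposition, whose proof is credited to J. Lurie, that decomposes endofunctors of $T(n)$-local spectra preserving sifted colimits into homogeneous pieces. Section \ref{sec:analytic} adapts this idea. The equivalence of statements 1 and 3 of Theorem \ref{thm:analytic} is a rational analogue of that proposition, and we do not claim it as new. What we add is that the much weaker statement 2 suffices.

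Goodwillie calculus attaches an operad to every pointed compactly generated $\infty$-category, and it recovers a reduced operad from its algebras; see M. Blans and T. Blom \cite{BB1}, \cite{BB2}. This does not decide whether a given $\infty$-category is equivalent to the algebras over that operad. Comparisons through coalgebras meet the difficulty that Koszul duality is an equivalence only on nilcomplete algebras \cite{HeutsFG}. Other characterization theorems start from more data than a bare $\infty$-category: from a monad on spaces \cite{GHK}, from a symmetric monoidal $\infty$-category of right modules \cite{Zetto}, or from an operad, as in the characterization of the spectral Lie operad in \cite{BH}.

\subsubsection*{Notation and conventions}

We use the language of \cite{HTT} and \cite{HA}. A functor is \emph{left exact} if it preserves finite limits, and \emph{finitary} if it preserves filtered colimits. The colimit of a simplicial object $X_\bul$ is called its \emph{realization} and denoted by $|X_\bul|$. A functor between presentable $\infty$-categories preserves sifted colimits if and only if it is finitary and preserves realizations.

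Compactly generated $\infty$-categories are presentable by definition, and $\cX^\omega$ denotes the subcategory of compact objects. A presentable $\infty$-category is compactly generated if and only if its compact objects detect equivalences. In this case filtered colimits commute with finite limits.

Complexes are graded homologically. We denote by $\sD$ the unbounded derived $\infty$-category of $\bbQ$, and we identify it with the $\infty$-category of rational spectra. The full subcategory of complexes with homology in degrees $\ge n$ is $\sD_{\ge n}$, and $\tau_{\ge n}$ is the corresponding cover of a complex, a dg Lie algebra or a pointed space. Mapping spectra in a stable $\infty$-category are denoted by $\hom$, and spectra of natural transformations by $\Nat$. The symmetric group is $S_n$, and its (co)invariants are taken in the homotopical sense.

\section{Prerequisites and the recognition theorem}
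\label{sec:prereq}

Let $P$ be a dg operad over $\bbQ$ with a set of colors $I$. We denote by $\Alg_P$ the $\infty$-category obtained from dg $P$-algebras by inverting quasi-isomorphisms. We use the following standard facts \cite{Hinich}, \cite[Section 7]{PS}. The $\infty$-category $\Alg_P$ is presentable. The forgetful functor $\Alg_P\to\sD^I$ is conservative and preserves limits and sifted colimits. Its left adjoint is given by the usual formula
\begin{equation}
\label{free}
P(V)_j=\bigoplus_{n\ge0}\Big(\bigoplus_{\bi\in I^n}P(\bi;j)\otimes t_\bi(V)\Big)_{S_n},
\qquad t_\bi(V):=V_{i_1}\otimes\dots\otimes V_{i_n}\,.
\end{equation}

\begin{defi}
An $\infty$-category is \emph{rational} if $\pi_n(\Map(X,Y),f)$ is a $\bbQ$-vector space for every morphism $f:X\to Y$ and every $n\ge2$.
\end{defi}

A space $Z$ has this property at all base points if and only if the self-maps of $S^2$ of positive degree induce equivalences of $Z^{S^2}$. So such spaces are closed under limits. Likewise, an $\infty$-category with finite limits is rational if and only if these maps induce equivalences of the cotensor $Y^{S^2}$ for every object $Y$. Hence rationality is reflected by conservative left exact functors. A stable $\infty$-category is rational if and only if its mapping spectra belong to $\sD$.

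Let $\cX$ have finite limits. We write $\Gpd(\cX)$ for the $\infty$-category of groupoid objects in $\cX$ \cite[Section 6.1.2]{HTT}. The \v Cech nerve of a morphism $f:X\to Y$ is the groupoid object
$$
\Cech_q(f)=X\times_Y\dots\times_Y X\qquad(q+1\text{ factors})\,.
$$
Group objects are the groupoid objects $G$ for which $G_0$ is terminal. Equivalently, they are the simplicial objects for which the Segal maps $G_n\to G_1^{\,n}$, $n\ge0$, and the shear map $G_2\to G_1\times G_1$ are equivalences. So the $\infty$-category $\Grp(\cX)$ of group objects is functorial with respect to functors preserving finite products. The same holds for the $\infty$-category $\CGrp(\cX)$ of grouplike $E_\infty$-monoids, which is additive \cite{GGN}. If $\cX$ is additive, the functor $\Grp(\cX)\to\cX$, $G\mapsto G_1$, is an equivalence \cite[Section 2.4.3]{HA}.

We consider two conditions on $\cX$.

\begin{condG}
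The functor $\Cech:\Fun(\Delta^1,\cX)\to\Gpd(\cX)$ is an equivalence.
\end{condG}

\begin{condL}
The $\infty$-category $\cX$ is pointed, and the functor
$$
\bOm:\cX\to\Grp(\cX)\,,\qquad \bOm X:=\Cech(0\to X)\,,
$$
is an equivalence.
\end{condL}

For a pointed $\infty$-category, (G) implies (L): restrict to morphisms with source $0$. If $\cX$ has realizations, then $\Cech$ has the left adjoint $G\mapsto(G_0\to|G|)$. Thus (G) says that every groupoid is \emph{effective}, i.e. $G\simeq\Cech(G_0\to|G|)$, and that every morphism $f:X\to Y$ is an \emph{effective epimorphism}, i.e. $|\Cech(f)|\simeq Y$. Condition (L) says the same about groups and about the morphisms $0\to Y$.

Here is the main result.

\begin{thm}
\label{thm:main}
For an $\infty$-category $\cX$, the following statements are equivalent:
\begin{enumerate}
\item $\cX\simeq\Alg_P$ for a colored dg operad $P$ over $\bbQ$.
\item $\cX$ is compactly generated, rational, and satisfies {\rm (G)}.
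\end{enumerate}
If $\cX$ is pointed, then {\rm (G)} may be replaced by {\rm (L)}, and $P$ may be chosen without operations of arity zero.

Moreover, if these statements hold, then every conservative finitary right adjoint $\cX\to\sD^I$ lifts to an equivalence $\cX\simeq\Alg_P$ for some $I$-colored dg operad $P$.
\end{thm}

The necessity of the axioms comes from the next lemma.

\begin{lem}
\label{lem:G}
Every presentable stable $\infty$-category satisfies {\rm (G)}. If a conservative functor $\cX\to\cY$ of presentable $\infty$-categories preserves pullbacks and realizations, and $\cY$ satisfies {\rm (G)}, then so does $\cX$.
\end{lem}

\begin{proof}
Let $f:X\to Y$ be a morphism in a presentable stable $\infty$-category, and let $N$ be its fiber. The fiber of $\Cech(f)\to Y$ is $\Cech(N\to0)$. Its realization is zero because $N\to0$ has a section. Hence $|\Cech(f)|\simeq Y$.

Next, let $G$ be a groupoid and let $\bar G$ be the cofiber of the map to $G$ from the constant simplicial object $G_0$. Then $\bar G$ is a group. By additivity it is $\Cech(0\to\Sigma\bar G_1)$, so it is effective. The map $G\to\Cech(G_0\to|G|)$ is a natural transformation between exact functors of the simplicial object $G$. It is an equivalence for $G_0$ and for $\bar G$, and hence for $G$.

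For the second statement, apply the functor to the unit and to the counit of the adjunction between realization and $\Cech$.
\end{proof}

Applying this to $\Alg_P\to\sD^I$, we see that $\Alg_P$ satisfies (G). It is rational because $\sD^I$ is. The free algebras on compact objects of $\sD^I$ are compact and detect equivalences. This proves the implication $1\Rightarrow2$ of Theorem \ref{thm:main}.

\section{Functors which respect deloopings are analytic}
\label{sec:analytic}

In this section, $\cV$ and $\cW$ are rational presentable stable $\infty$-categories, $\cV$ is compactly generated, and $\cA:=\cV^\omega$.

A functor $\cA^n\to\cW$ is \emph{multi-additive} if it preserves finite direct sums in each variable. Let $\Add_n$ be the $\infty$-category of symmetric multi-additive functors, i.e. the $S_n$-invariants of the $\infty$-category of multi-additive functors. In particular, $\Add_0=\cW$. Colimits in $\Add_n$ are computed objectwise, so the functor
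$$
\Theta:\prod_{n\ge0}\Add_n\to\Fun(\cA,\cW)\,,\qquad
(\Theta M)(V):=\bigoplus_{n\ge0}M_n(V,\dots,V)_{S_n}
$$
preserves colimits. Let $\delta:\cA\to\cA^n$ be the diagonal.

\begin{prop}
\label{prop:Theta}
For every $N\in\prod_m\Add_m$ and every multi-additive functor $B:\cA^n\to\cW$, restriction along $\delta$ followed by the map $N_n\delta\to\Theta N$ gives an equivalence
\begin{equation}
\label{Nat}
\Nat(B,N_n)\simeq\Nat(B\delta,\Theta N)\,.
\end{equation}
The functor $\Theta$ is fully faithful.
\end{prop}

This is proved in Appendix \ref{app:Theta}. We also need a functorial form of the rational homology of Eilenberg--MacLane spaces.

\begin{lem}
\label{lem:EM}
There is an equivalence $C_*(\Om^\infty E;\bbQ)\simeq\Sym(E):=\bigoplus_{n\ge0}(E^{\otimes n})_{S_n}$ of functors $\sD_{\ge1}\to\sD$.
\end{lem}

\begin{proof}
Both functors preserve sifted colimits; for the first one see \cite[Proposition 1.4.3.9]{HA}. The $\infty$-category $\sD_{\ge1}$ is freely generated under sifted colimits by the ordinary category of complexes $\Sigma H$, where $H$ is a finite dimensional vector space. So it suffices to compare the two functors on this category. There the first one is the bar complex of the abelian group $H$, and the second one is $\bigoplus_n\Sigma^n\Lambda^nH$. The formula
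$$
[h_1|\dots|h_n]\mapsto\frac1{n!}\,h_1\wedge\dots\wedge h_n
$$
defines a natural chain map between them. On homology, it is inverse to the classical isomorphism $\Lambda^*H\to H_*(H;\bbQ)$ given by the shuffle product.
\end{proof}

\begin{thm}
\label{thm:analytic}
For a finitary functor $F:\cV\to\cW$, the following statements are equivalent:
\begin{enumerate}
\item $F$ preserves sifted colimits.
\item The map $|F\,\Cech(0\to V)|\to F(V)$ is an equivalence for every $V\in\cV$.
\item $F(V)\simeq\bigoplus_{n\ge0}M_n(V,\dots,V)_{S_n}$ naturally in $V$, for symmetric functors $M_n:\cV^n\to\cW$ which preserve colimits in each variable.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $3\Rightarrow1$ holds because the diagonal of a sifted $\infty$-category is cofinal, and $1\Rightarrow2$ follows from Lemma \ref{lem:G}. Let us prove $2\Rightarrow3$.

Consider the colimit preserving endofunctor $\beta$ of $\Fun(\cA,\cW)$ given by
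$$
(\beta G)(V):=|G\,\Cech(0\to V)|\,,
$$
together with the natural map $\ve:\beta G\to G$. We claim that $\beta$ takes values in the essential image of $\Theta$.

By Proposition \ref{prop:Theta}, this image is closed under colimits. So it is enough to treat the functors $G=\Map(A,-)\otimes W$ with $A\in\cA$ and $W\in\cW$, which generate $\Fun(\cA,\cW)$ under colimits. The simplicial space $\Map(A,\Cech(0\to V))$ is the \v Cech nerve of the base point of $\Map(A,V)$. Its realization is the component of the base point, namely $\Om^\infty\tau_{\ge1}\hom(A,V)$. Thus Lemma \ref{lem:EM} gives
$$
(\beta G)(V)\simeq\Sym\big(\tau_{\ge1}\hom(A,V)\big)\otimes W\,.
$$
Since $V\mapsto\tau_{\ge1}\hom(A,V)$ is additive, the claim follows.

By statement 2, $F|_\cA\simeq\beta(F|_\cA)$. Hence $F|_\cA\simeq\Theta M$ for some $M$. We now show that $M_n$ is exact in each variable.

If $G:\cA\to\cW$ is additive, then $G\,\Cech(0\to V)$ is a group object with underlying object $G(\Om V)$. So $\ve:\beta G\to G$ is the canonical map $\Sigma G\Om\to G$. Denote by $\beta_i$ and $\ve_i$ the same constructions in the $i$-th variable. The $\beta_i$ are then commuting autoequivalences of the $\infty$-category of multi-additive functors. Since $\Delta^{\mathrm{op}}$ is sifted, the map $\ve:\beta\Theta M\to\Theta M$ is obtained by applying $\Theta$ to the maps
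\begin{equation}
\label{total}
\beta_1\cdots\beta_nM_n\to M_n\,.
\end{equation}
As $\Theta$ is fully faithful, these maps are equivalences.

Fix $i$ and let $\beta'$ be the composite of the $\beta_j$ with $j\ne i$. Map \eqref{total} has two factorizations
$$
\beta'\beta_iM_n\xrightarrow{\beta'\ve_i}\beta'M_n\longrightarrow M_n\,,
\qquad
\beta'\beta_iM_n\longrightarrow\beta_iM_n\xrightarrow{\ve_i}M_n\,.
$$
By the first one, $\beta'\ve_i$ has a left inverse, and hence so does $\ve_i$. By the second one, $\ve_i$ has a right inverse. So $M_n$ commutes with suspension in the $i$-th variable, and it is exact in this variable by \cite[Corollary 1.4.2.14]{HA}.

Therefore $M_n$ extends to a symmetric functor on $\cV^n$ which preserves colimits in each variable. The two sides of the formula in statement 3 are finitary and agree on $\cA$, so they agree on $\cV$.
\end{proof}

\begin{cor}
\label{cor:eval}
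If $F:\sD^I\to\sD$ preserves sifted colimits, then the evaluation map
$$
\bigoplus_{n\ge0}\Big(\bigoplus_{\bi\in I^n}\Nat(t_\bi,F)\otimes t_\bi(V)\Big)_{S_n}\to F(V)
$$
is an equivalence for every $V\in\sD^I$.
\end{cor}

\begin{proof}
Write $F$ as in statement 3 of Theorem \ref{thm:analytic}, and put
$$
b_\bi(V^1,\dots,V^n):=V^1_{i_1}\otimes\dots\otimes V^n_{i_n}\,.
$$
Evaluation on $n$-tuples of the standard generators of $\sD^I$ identifies the functors $(\sD^I)^n\to\sD$ which preserve colimits in each variable with $\sD^{I^n}$. It sends the functors $b_\bi$ to the standard generators. Hence the evaluation map
$$
\bigoplus_{\bi\in I^n}\Nat(b_\bi,M_n)\otimes b_\bi\to M_n
$$
is an equivalence. Natural transformations between finitary functors can be computed on compact objects, so \eqref{Nat} gives $\Nat(b_\bi,M_n)\simeq\Nat(t_\bi,F)$, compatibly with permutations. It remains to restrict to the diagonal, take coinvariants and sum over $n$.
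\end{proof}

\section{The axioms produce underlying complexes}
\label{sec:underlying}

Throughout this section, $\cX$ is a compactly generated rational $\infty$-category. Our goal is the following theorem.

\begin{thm}
\label{thm:underlying}
Assume that $\cX$ satisfies {\rm (G)} or {\rm (L)}. Then:
\begin{enumerate}
\item There is a conservative finitary right adjoint from $\cX$ to a compactly generated rational stable $\infty$-category.
\item Every finitary left exact functor from $\cX$ to a presentable stable $\infty$-category preserves realizations.
\end{enumerate}
\end{thm}

In the first two subsections we assume (L).

\subsection{The linear structure on double loop objects}

Let $\cV:=\CGrp(\cX)$ and let $R:\cV\to\cX$ be the forgetful functor.

\begin{lem}
\label{lem:stable}
The $\infty$-category $\cV$ is stable, rational and compactly generated. The functor $R$ is conservative and finitary, and it has a left adjoint $L$.
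\end{lem}

\begin{proof}
Applying $\CGrp$ to the equivalence $\bOm:\cX\to\Grp(\cX)$, we see that $\bOm:\cV\to\Grp(\cV)$ is an equivalence. Since $\cV$ is additive, $\Grp(\cV)\to\cV$ is an equivalence too. So $\Om:\cV\to\cV$ is an equivalence, and $\cV$ is stable \cite[Corollary 1.4.2.27]{HA}.

The $\infty$-category $\cV$ is presentable \cite{GGN}. The functor $R$ is conservative and preserves limits, so $\cV$ is rational. It is finitary because finite products commute with filtered colimits in $\cX$. Hence it has a left adjoint $L$. The objects $LX$ with $X\in\cX^\omega$ are compact and detect equivalences.
\end{proof}

We use Quillen's theorem \cite{Quillen} in the following form. There is an equivalence $\lambda$ from the $\infty$-category of simply connected rational pointed spaces to the full subcategory $\Alg_\Lie^{\ge1}\subset\Alg_\Lie$ of dg Lie algebras with homology in positive degrees. It sends the rational $2$-sphere to the free Lie algebra on one generator of degree $1$. Mapping out of these two objects, we get a natural equivalence of spaces
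\begin{equation}
\label{Quillen}
\Om^2Z\simeq\Om^\infty\Sigma^{-1}\lambda(Z)\,,
\end{equation}
where, on the right, $\lambda(Z)$ stands for its underlying complex.

\begin{prop}
\label{prop:U}
There is a conservative finitary right adjoint $U:\cX\to\cV$ such that $RU\simeq\Om^2$.
\end{prop}

\begin{proof}
The mapping spaces of $\cX$ are naturally pointed, and their simply connected covers are rational. So every $Y\in\cX$ determines, functorially in $Y$, the presheaf of connective spectra
$$
X\mapsto\Sigma^{-1}\lambda\big(\tau_{\ge2}\Map(X,Y)\big)\,.
$$
View it as a presheaf of grouplike $E_\infty$-spaces. By \eqref{Quillen}, its underlying presheaf of spaces is represented by $\Om^2Y$. By the Yoneda lemma, it therefore comes from an object $UY$ of $\CGrp(\cX)$, and $RU\simeq\Om^2$.

The functor $\Om^2$ preserves limits and filtered colimits, and it is conservative by (L). Since $R$ has the same three properties, so does $U$. By the adjoint functor theorem, $U$ has a left adjoint.
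\end{proof}

This proves the first statement of Theorem \ref{thm:underlying} under Condition (L). Note that the $E_\infty$-structure just constructed on $\Om^2Y$ need not extend the usual structure of a double loop object. The next proof uses both structures.

\subsection{Realizations are preserved}

\begin{lem}
\label{lem:K}
The functor $LR:\cV\to\cV$ preserves realizations.
\end{lem}

\begin{proof}
This functor is finitary. We have $R\,\Cech(0\to V)\simeq\Cech(0\to RV)$, and by (L) the realization of this simplicial object is $RV$. Since $L$ preserves colimits, $LR$ satisfies statement 2 of Theorem \ref{thm:analytic}.
\end{proof}

We claim that this property of $LR$ controls all realizations in $\cX$.

\begin{prop}
\label{prop:real}
Every finitary left exact functor $\Phi:\cX\to\cW$ to a presentable stable $\infty$-category preserves realizations.
\end{prop}

\begin{proof}
Let $\cZ$ be the $\infty$-category of augmented simplicial objects in $\cX$. Call a morphism of augmented simplicial objects a \emph{simplicial equivalence} if it becomes an equivalence after the augmentations are forgotten. If $X$ is a colimit diagram, then $\Map(X,-)$ sends simplicial equivalences to equivalences.

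Let $\cZ_0\subset\cZ$ be the full subcategory of objects equivalent to $RW$ for an augmented simplicial object $W$ in $\cV$. Let $\cZ_1\subset\cZ_0$ be the full subcategory of those objects for which $W$ can be chosen to be a colimit diagram. Both are closed under finite products in $\cZ$, because finite products in $\cV$ are direct sums. Since the subcategories are full, their morphisms need not come from $\cV$.

\emph{Step 1: the inclusion $\cZ_1\subset\cZ_0$ has a right adjoint.} For an augmented simplicial object $W$ in $\cV$, let $cW$ be the colimit diagram with the same underlying simplicial object. We have a simplicial equivalence $cW\to W$. If $W'$ is a colimit diagram, then so is $LRW'$, by Lemma \ref{lem:K}. Hence
$$
\Map(RW',RcW)\simeq\Map(LRW',cW)\simeq\Map(LRW',W)\simeq\Map(RW',RW)\,.
$$
So there is a right adjoint $\Gamma:\cZ_0\to\cZ_1$, and its counit at $RW$ is the simplicial equivalence $RcW\to RW$. Being a right adjoint, $\Gamma$ preserves finite products.

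\emph{Step 2: delooping.} Condition (L) passes to $\cZ$. Applying it twice, we get an equivalence
$$
\bOm^2:\cZ\to\Grp(\Grp(\cZ))\,.
$$
Let $X\in\cZ$. The terms of the bisimplicial object $\bOm^2X$ are finite powers of $\Om^2X\simeq RUX$, so they lie in $\cZ_0$. Applying $\Gamma$ termwise, we obtain another object of $\Grp(\Grp(\cZ))$, and the counit gives a morphism $\Gamma\bOm^2X\to\bOm^2X$. This morphism is equivalent to $\bOm^2f$ for some $f:X'\to X$ in $\cZ$. By construction, $\Om^2X'\simeq RW'$ for a colimit diagram $W'$, and $\Om^2f$ is a simplicial equivalence. Since $\Om^2$ is conservative on $\cX$, the morphism $f$ is a simplicial equivalence as well.

\emph{Step 3: conclusion.} Suppose that $X$ is a colimit diagram. Then $f$ induces an equivalence $\Map(X,X')\to\Map(X,X)$, so it has a section. Therefore $\Om^2\Phi X\simeq\Phi\Om^2X$ is a retract of $\Phi RW'$. The functor $\Phi R:\cV\to\cW$ is a finitary left exact functor between stable $\infty$-categories, so it preserves all colimits. Thus $\Phi RW'$ is a colimit diagram, and so is its retract $\Om^2\Phi X$. Since $\cW$ is stable, $\Phi X$ is a colimit diagram.
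\end{proof}

\subsection{Removing the base point}

We now prove Theorem \ref{thm:underlying} under Condition (G). Let $\emptyset$ be the initial object of $\cX$.

The slice $\cX_{/\emptyset}$ is pointed and compactly generated. It is rational because its mapping spaces are fibers of maps between mapping spaces of $\cX$. It satisfies (G) by Lemma \ref{lem:G}, applied to $\cX_{/\emptyset}\to\cX$. Hence it satisfies (L), and the two previous subsections apply to it. Let $U:\cX_{/\emptyset}\to\CGrp(\cX_{/\emptyset})$ be the functor of Proposition \ref{prop:U}.

The functor
$$
\rho:\cX\to\cX_{/\emptyset}\,,\qquad\rho(X):=X\times\emptyset
$$
is a finitary right adjoint. Suppose that $\rho(f)$ is an equivalence for a morphism $f:X\to Y$. Then $f\times\emptyset^{\,q+1}$ is an equivalence for every $q\ge0$. So $f$ induces an equivalence between the \v Cech nerves of the projections $X\times\emptyset\to X$ and $Y\times\emptyset\to Y$. By (G), $f$ is an equivalence. Thus $\rho$ is conservative, and the functor $U\rho$ proves the first statement.

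For the second statement, let $\Phi:\cX\to\cW$ be finitary and left exact. The functor on $\cX_{/\emptyset}$ which sends $X$ to the fiber of $\Phi X\to\Phi\emptyset$ is finitary and left exact. By Proposition \ref{prop:real}, it preserves realizations, and so does the constant functor with value $\Phi\emptyset$. Hence $\Phi$ preserves the realization of every simplicial object which admits an augmentation to $\emptyset$.

Given an arbitrary simplicial object $X_\bul$, put
$$
G_{p,q}:=\Cech_q(\emptyset\to X_p)\,,\qquad H_q:=|G_{\bul,q}|\,.
$$
For fixed $q$, the simplicial object $G_{\bul,q}$ maps to the constant simplicial object $G_{\bul,0}=\emptyset$. So $\Phi$ preserves its realization. Since realizations commute with finite limits in $\cW$, it follows that
$$
\Phi H_\bul\simeq\Cech\big(\Phi\emptyset\to|\Phi X_\bul|\big)\,.
$$
In particular, $\Phi H_\bul$ is a groupoid. This applies to the conservative left exact functor $U\rho$ in place of $\Phi$, so $H_\bul$ is itself a groupoid.

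By (G), $H_\bul$ is the \v Cech nerve of $H_0\to|H_\bul|$. Hence $\Phi H_\bul$ is the \v Cech nerve of $\Phi H_0\to\Phi|H_\bul|$, and $|\Phi H_\bul|\simeq\Phi|H_\bul|$ by Lemma \ref{lem:G}. We have shown that $\Phi$ preserves the colimit of the bisimplicial object $G$. On the other hand, (G) and Lemma \ref{lem:G} give $|G_{p,\bul}|\simeq X_p$ and $|\Phi G_{p,\bul}|\simeq\Phi X_p$. Computing the colimit of $G$ in this order, we conclude that $|\Phi X_\bul|\to\Phi|X_\bul|$ is an equivalence.

This completes the proof of Theorem \ref{thm:underlying}. \qed

\section{The operad of natural operations recovers the $\infty$-category}
\label{sec:operad}

\begin{prop}
\label{prop:operad}
Let $\cX$ be compactly generated, and let $U=(U_i)_{i\in I}:\cX\to\sD^I$ be a conservative right adjoint which preserves sifted colimits. Then $U$ lifts to an equivalence $\cX\simeq\Alg_P$ for an $I$-colored dg operad $P$.
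\end{prop}

\begin{proof}
Every small $\infty$-category is a localization of an ordinary small category \cite[Section 7.3]{Cisinski}. Choose such a localization $\gamma:J\to\cX^\omega$. For any target $\infty$-category, restriction along $\gamma$ is fully faithful, and its image consists of the functors which invert the morphisms inverted by $\gamma$.

By \cite[Proposition 1.3.4.25]{HA}, $\Fun(J,\sD)$ is the derived $\infty$-category of the Grothendieck abelian category of $J$-diagrams of vector spaces. So we can represent each functor $U_i\gamma$ by a K-injective complex of diagrams $A_i$. Let $P$ be the endomorphism operad of the family $(A_i)$ for the objectwise tensor product:
$$
P(\bi;j):=\Hom_J(A_{i_1}\otimes\dots\otimes A_{i_n},A_j)\,.
$$
This is a strict dg operad. The tensor product over $\bbQ$ is exact, $A_j$ is K-injective, and the functors $t_\bi U$ and $U_j$ are finitary. Therefore
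\begin{equation}
\label{HP}
H_*P(\bi;j)\cong\pi_*\Nat(t_\bi U,U_j)\,.
\end{equation}

The family $(A_i)$ is tautologically a $J$-diagram of dg $P$-algebras, and it sends the morphisms inverted by $\gamma$ to quasi-isomorphisms. So it descends to a functor $\cX^\omega\to\Alg_P$. Its finitary extension $\Psi:\cX\to\Alg_P$ lifts $U$.

Let $F$ be the left adjoint of $U$, with unit $\eta$. Both $\cX$ and $\Alg_P$ map to $\sD^I$ by conservative right adjoints which preserve realizations. By \cite[Corollary 4.7.3.16]{HA}, $\Psi$ is an equivalence provided that the map of $P$-algebras
\begin{equation}
\label{compare}
P(V)\to\Psi FV
\end{equation}
induced by $\eta:V\to UFV$ is an equivalence for every $V\in\sD^I$. Both sides are finitary, so we may assume that $V$, and hence $FV$, is compact.

The adjunction gives an equivalence
$$
\Nat(t_\bi U,U_j)\simeq\Nat(t_\bi,U_jF)\,,\qquad p\mapsto p^\flat:=pF\circ t_\bi\eta\,.
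$$
In terms of \eqref{free} and \eqref{HP}, map \eqref{compare} acts on homology by
$$
p\otimes v_1\otimes\dots\otimes v_n\ \mapsto\ p(\eta v_1\otimes\dots\otimes\eta v_n)=p^\flat(v_1\otimes\dots\otimes v_n)\,.
$$
So, in color $j$, it agrees on homology with the evaluation map of Corollary \ref{cor:eval} for the functor $U_jF$. This functor preserves sifted colimits. Hence \eqref{compare} is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $1\Rightarrow2$ was proved in Section \ref{sec:prereq}. Let $\cX$ be compactly generated and rational, and assume (G) or (L). Take a functor $\cX\to\cV$ as in the first statement of Theorem \ref{thm:underlying}, and a set $\{V_i\}_{i\in I}$ of compact generators of the stable $\infty$-category $\cV$. Composing with the functors $\hom(V_i,-)$, we get a conservative finitary right adjoint $\cX\to\sD^I$.

By the second statement of Theorem \ref{thm:underlying}, every such functor preserves sifted colimits. By Proposition \ref{prop:operad}, it lifts to an equivalence $\cX\simeq\Alg_P$.

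If $\cX$ is pointed, then the initial $P$-algebra is acyclic. This algebra is the part of $P$ of arity zero. So $P$ can be replaced by its quasi-isomorphic suboperad of operations of positive arity.
\end{proof}

\begin{remark}
One color suffices if and only if the stable $\infty$-category $\cV=\CGrp(\cX_{/\emptyset})$ has a single compact generator. The above proof shows that this is sufficient. Conversely, let $\cX=\Alg_P$ for a one-colored operad. Taking the fiber of the augmentation gives a conservative finitary right adjoint $\cV\to\cX_{/\emptyset}\to\sD$, and its left adjoint sends $\bbQ$ to a compact generator.
\end{remark}

\begin{remark}
Neither half of Condition (G) can be omitted. The $\infty$-categories $\sD_{\ge0}$ and $\sD_{\le0}$ of connective and of coconnective complexes are compactly generated and rational. In the first one, all groupoids are effective, but $0\to\bbQ$ is not an effective epimorphism. In the second one, all morphisms are effective epimorphisms, but the group $\bbQ$ is not effective.
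\end{remark}

\begin{example}
\label{ex:p}
Let $\cX$ be the opposite of the $\infty$-category of pointed $p$-profinite spaces. It is pointed, and it is compactly generated by the pointed $p$-finite spaces. The functor of reduced continuous cochains with coefficients in $\bbF_p$ preserves limits. It is conservative, and it factors through a colimit preserving functor to augmented $E_\infty$-algebras \cite[Sections 2 and 3]{DAGXIII}. In particular, it preserves realizations, and $\cX$ satisfies (G) by Lemma \ref{lem:G}.

Cochain complexes have no homology in positive degrees. So every left exact functor from a stable $\infty$-category to $\cX$ is zero. On the other hand, suppose that the algebras over a colored operad in spectra form a pointed non-zero $\infty$-category. Then the operad has no constants, and trivial algebras give a non-zero left exact functor from the stable $\infty$-category of modules over its unary part. Hence $\cX$ is not the $\infty$-category of algebras over any operad in spectra.
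\end{example}

\section{The Lurie--Pridham correspondence is equivalent to the effectivity of formal groupoids}
\label{sec:FMP}

The theorem of J. Lurie \cite{DAGX} and J. Pridham \cite{Pridham} identifies formal moduli problems in characteristic zero with dg Lie algebras. Its extensions, such as \cite{CCN}, are proved by analyzing a Koszul duality functor. Theorem \ref{thm:main} gives a criterion in which no dual structure has to be guessed.

We recall the setting of \cite[Sections 1.1 and 1.2]{DAGX}. A \emph{deformation context} is a presentable $\infty$-category with a set of spectrum objects $\{E_i\}_{i\in I}$. It determines an essentially small $\infty$-category of Artinian (``small'') objects. A \emph{formal moduli problem} is a functor from Artinian objects to spaces which preserves the terminal object and pullbacks along small morphisms. Formal moduli problems form a reflective subcategory $\FMP$ of the $\infty$-category of all functors. It is closed under filtered colimits, and so it is compactly generated. The spaces $X(\Om^{\infty-n}E_i)$ form the $i$-th tangent spectrum of $X\in\FMP$, and the tangent spectra detect equivalences.

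We say that the context has \emph{characteristic zero} if all tangent spectra are rational. They then define a conservative finitary right adjoint $\bbT:\FMP\to\sD^I$.

\begin{cor}
For a deformation context of characteristic zero, the functor $\bbT$ lifts to an equivalence $\FMP\simeq\Alg_P$ for some $I$-colored dg operad $P$ if and only if every groupoid in $\FMP$ is effective. If $\FMP$ is pointed, it suffices that every group be effective.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thm:main}. Conversely, $\FMP$ is rational because $\bbT$ is conservative and left exact. Let $f:X\to Y$ be a morphism whose \v Cech nerve is effective, and put $Q:=|\Cech(f)|$. Then $\bbT\Cech(f)$ is the \v Cech nerve both of $\bbT X\to\bbT Q$ and of $\bbT X\to\bbT Y$. By Lemma \ref{lem:G}, $\bbT Q\to\bbT Y$ is an equivalence, so $f$ is an effective epimorphism. Thus (G), respectively (L), holds, and Theorem \ref{thm:main} applies.
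\end{proof}

Here are two further consequences.

\begin{cor}
The class of $\infty$-categories of algebras over colored dg operads over $\bbQ$ is closed under small limits along finitary right adjoints.
\end{cor}

\begin{proof}
Such a limit is compactly generated by \cite[Proposition 5.5.7.6]{HTT}. It is rational because its mapping spaces are limits of mapping spaces. It satisfies (G) because both $\Fun(\Delta^1,-)$ and $\Gpd(-)$ commute with limits along left exact functors.
\end{proof}

\begin{cor}
Let $A$ be a commutative dg algebra over a field of characteristic zero. The $\infty$-category of dg Lie algebroids over $A$ is equivalent to the $\infty$-category of algebras over a one-colored dg operad over $\bbQ$. The underlying complex of the algebra attached to a Lie algebroid is the fiber of its anchor map.
\end{cor}

\begin{proof}
By the work of J. Nuiten \cite{Nuiten}, this $\infty$-category is presentable, and its forgetful functor to $A$-modules equipped with a map to the tangent module is a conservative right adjoint which preserves sifted colimits. The fiber of the anchor map therefore has the same properties. In particular, the $\infty$-category is compactly generated, and Proposition \ref{prop:operad} applies.
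\end{proof}

A description of Lie algebroids in terms of filtered curved Lie algebras is given in \cite{CCN2}. The corollary shows that an ordinary dg operad also suffices.

\section{Mapping Lie algebras are a consequence of the axioms}
\label{sec:Lie}

The construction in \cite{DHR} attaches to two homotopy algebras an unbounded $L_\infty$-algebra, written in terms of their operations. We now show that unbounded mapping Lie algebras can be built from the $\infty$-category alone, and that they determine its objects and morphisms. Compact generation is not needed for this.

For a small rational $\infty$-category $\cA$ with finite limits, let $\Sp(\cA)$ be the $\infty$-category of its spectrum objects. The Yoneda embedding induces an exact fully faithful functor $y:\Sp(\cA)\to\Fun(\cA^{\mathrm{op}},\sD)$.

\begin{thm}
\label{thm:embed}
Let $\cA$ be a small pointed rational $\infty$-category with finite limits which satisfies {\rm (G)}. There is a fully faithful left exact functor
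$$
\cA\to\Fun(\cA^{\mathrm{op}},\Alg_\Lie)\,,\qquad B\mapsto\map(-,B)\,,
$$
with a natural equivalence $\tau_{\ge1}\map(A,B)\simeq\lambda\big(\tau_{\ge2}\Map(A,B)\big)$. Its essential image consists of the presheaves of Lie algebras whose underlying presheaf of complexes is $yV$ for some $V\in\Sp(\cA)$.
\end{thm}

\begin{proof}
Let $\cL$ be the full subcategory described in the last sentence. It is closed under finite limits. Let $\cL'\subset\Fun(\cA^{\mathrm{op}},\Alg_\Lie^{\ge1})$ be the full subcategory of presheaves whose underlying presheaf of complexes is of the form $\tau_{\ge1}yV$. It suffices to show that
$$
\cA\to\cL'\,,\quad B\mapsto\lambda\tau_{\ge2}\Map(-,B)\,,
\qquad\text{and}\qquad
\tau_{\ge1}:\cL\to\cL'
$$
are well defined equivalences.

The first paragraph of the proof of Lemma \ref{lem:stable} shows that $\CGrp(\cA)$ is stable. Hence the canonical functor $\Sp(\cA)\simeq\Sp(\CGrp(\cA))\to\CGrp(\cA)$ is an equivalence. So a presheaf $E$ with values in $\sD_{\ge1}$ is of the form $\tau_{\ge1}yV$ if and only if $\Om^\infty\Sigma^{-1}E$ is representable. By \eqref{Quillen}, $\lambda$ then identifies $\cL'$ with the presheaves $Z$ of simply connected rational pointed spaces for which $\Om^2Z$ is representable. Double looping embeds these fully faithfully in $\Grp(\Grp(\cA))$. The composite
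$$
\cA\to\cL'\to\Grp(\Grp(\cA))
$$
is the equivalence $\bOm^2$. Thus $\cA\to\cL'$ is an equivalence.

For the second functor, we equip $\cA$ with the Grothendieck topology in which all non-empty sieves cover. For a morphism $f:A\to B$ and an object $C$, Condition (G) gives
$$
\Map\big(\Cech(f),\Cech(\id_C)\big)\simeq\Map(f,\id_C)\simeq\Map(B,C)\,.
$$
So representable presheaves satisfy descent for the sieve $S_f$ generated by any single morphism $f$. If a sieve $S$ contains $f$, then $S_f\to S$ is a colimit of inclusions of sieves generated by pullbacks of $f$. Hence representable presheaves are sheaves, and so is every $yV$.

Let $a$ denote sheafification. We claim that $a\tau_{\ge1}yV\to yV$ is an equivalence. Its cofiber is $a\tau_{\le0}yV$. Each space of the spectrum $\tau_{\le0}yV$ is a truncated presheaf whose value at the object $0$ is contractible. Since $0$ covers every object, the sheafification of this presheaf is $\infty$-connective. Being also truncated, it is terminal. This proves the claim.

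Now $a$ and $\tau_{\ge1}$ form an adjunction between presheaves with values in $\Alg_\Lie^{\ge1}$ and sheaves with values in $\Alg_\Lie$. Both functors commute with forgetting the Lie bracket. For $a$, this holds because $\Alg_\Lie\to\sD$ is a finitary right adjoint between compactly generated $\infty$-categories. Indeed, a presheaf with values in a compactly generated $\cY$ is a left exact functor from $(\cY^\omega)^{\mathrm{op}}$ to presheaves of spaces; sheafification acts on it by composition, and a finitary right adjoint acts by precomposition.

By the claim, $a$ sends $\cL'$ to $\cL$ and the counit is an equivalence on $\cL$. By the triangle identity for the underlying presheaves of complexes, the unit is an equivalence on $\cL'$. So $\tau_{\ge1}:\cL\to\cL'$ is an equivalence.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, $\Fun(\cA^{\mathrm{op}},\Alg_\Lie)$ is the $\infty$-category of algebras over a colored dg operad. So Theorem \ref{thm:embed} is an analogue of the Freyd--Mitchell embedding theorem: even without compact generation, the objects of $\cA$ are homotopy algebras. We do not attempt here to compare the functor $\map$ with the explicit composition law of \cite{DHR}.
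\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:Theta}}
\label{app:Theta}

We return to the notation of Section \ref{sec:analytic}. The direct sum functor $\sigma:\cA^n\to\cA$ is left adjoint to $\delta$. Therefore
$$
\Nat(B\delta,\Theta N)\simeq\Nat\big(B,(\Theta N)\sigma\big)\,.
$$
By multi-additivity, $(\Theta N)\sigma$ is the direct sum, over all tuples $\bm=(m_1,\dots,m_n)$ of non-negative integers, of the functors
$$
N_\bm(V_1,\dots,V_n):=N_{m_1+\dots+m_n}\big(\underbrace{V_1,\dots,V_1}_{m_1},\dots,\underbrace{V_n,\dots,V_n}_{m_n}\big)_{S_{m_1}\times\dots\times S_{m_n}}\,.
$$
Under these identifications, the map in \eqref{Nat} is induced by the inclusion of the summand $N_{(1,\dots,1)}=N_n$. The complement of this summand is $H_1\oplus\dots\oplus H_n$, where $H_i$ is the sum of the $N_\bm$ with $m_1=\dots=m_{i-1}=1$ and $m_i\ne1$. So we have to show that $\Nat(B,H_i)=0$ for each $i$.

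Let $\alpha$ be the endomorphism of the identity functor of $\cA^n$ which is multiplication by $2$ in the $i$-th variable and the identity in the others. It induces an endomorphism $\psi_G$ of every functor $G:\cA^n\to\cW$. These endomorphisms commute with all morphisms in the homotopy category of $\Fun(\cA^n,\cW)$, and we work in this homotopy category.

Multiplication by $2$ is the composite $V\to V\oplus V\to V$ of the diagonal and the codiagonal. So $\psi_G=2$ if $G$ is additive in the $i$-th variable, and in particular if $G=\Sigma^kB$. Likewise, on the functor which defines $N_\bm$ before coinvariants are taken, $\psi$ is a composite of $m_i$ such doublings, so it equals $2^{m_i}$. Since $\cW$ is rational, $N_\bm$ is a retract of that functor. Hence $\psi_{N_\bm}=2^{m_i}$.

It follows that $\psi_{H_i}-2$ acts on each summand of $H_i$ by the non-zero integer $2^{m_i}-2$. So it is invertible. On the other hand, every morphism $u:\Sigma^kB\to H_i$ satisfies
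$$
(\psi_{H_i}-2)\circ u=u\circ(\psi_{\Sigma^kB}-2)=0\,.
$$
Thus $u=0$, and \eqref{Nat} is proved.

Finally, equivalence \eqref{Nat} is $S_n$-equivariant when $B=M_n$ is symmetric. Hence
$$
\Nat(\Theta M,\Theta N)\simeq\prod_{n\ge0}\Nat(M_n\delta,\Theta N)^{S_n}\simeq\prod_{n\ge0}\Nat(M_n,N_n)^{S_n}\,.
$$
The right hand side is the mapping spectrum from $M$ to $N$ in $\prod_n\Add_n$, and the equivalence from right to left is the map induced by $\Theta$. So $\Theta$ is fully faithful. \qed

\begin{thebibliography}{99}

\bibitem{BB1} M. Blans and T. Blom, On the chain rule in Goodwillie calculus, arXiv:2410.20504.

\bibitem{BB2} M. Blans and T. Blom, The product rule in Goodwillie calculus, arXiv:2608.25682.

\bibitem{BH} M. Blans and G. Heuts, A characterization of the spectral Lie operad, arXiv:2606.17313.

\bibitem{CCN} D. Calaque, R. Campos and J. Nuiten, Moduli problems for operadic algebras, J. Lond. Math. Soc. (2) {\bf 106} (2022).

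\bibitem{CCN2} D. Calaque, R. Campos and J. Nuiten, Lie algebroids are curved Lie algebras, arXiv:2103.10728.

\bibitem{Cisinski} D.-C. Cisinski, {\it Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.

\bibitem{DHR} V.A. Dolgushev, A.E. Hoffnung and C.L. Rogers, What do homotopy algebras form?, Adv. Math. {\bf 274} (2015) 562--605.

\bibitem{EHMM} R. Eldred, G. Heuts, A. Mathew and L. Meier, Monadicity of the Bousfield--Kuhn functor, Proc. Amer. Math. Soc. {\bf 147} (2019).

\bibitem{GR} D. Gaitsgory and N. Rozenblyum, {\it A study in derived algebraic geometry, Vol. II}, Math. Surveys Monogr. {\bf 221}, Amer. Math. Soc., 2017.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, Universality of multiplicative infinite loop space machines, Algebr. Geom. Topol. {\bf 15} (2015) 3107--3153.

\bibitem{GHK} D. Gepner, R. Haugseng and J. Kock, $\infty$-Operads as analytic monads, arXiv:1712.06469.

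\bibitem{Heuts} G. Heuts, Lie algebras and $v_n$-periodic spaces, Ann. of Math. (2) {\bf 193} (2021) 223--301; arXiv:1803.06325.

\bibitem{HeutsFG} G. Heuts, Koszul duality and a conjecture of Francis--Gaitsgory, arXiv:2408.06173.

\bibitem{Hinich} V. Hinich, Rectification of algebras and modules, Doc. Math. {\bf 20} (2015) 879--926.

\bibitem{Keller} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 27} (1994) 63--102.

\bibitem{HTT} J. Lurie, {\it Higher topos theory}, Ann. of Math. Stud. {\bf 170}, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, {\it Higher algebra}, version of September 2017.

\bibitem{DAGX} J. Lurie, Derived algebraic geometry X: Formal moduli problems, 2011.

\bibitem{DAGXIII} J. Lurie, Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory, 2011.

\bibitem{Nuiten} J. Nuiten, Homotopical algebra for Lie algebroids, Appl. Categ. Structures {\bf 27} (2019); arXiv:1712.03441.

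\bibitem{PS} D. Pavlov and J. Scholbach, Admissibility and rectification of colored symmetric operads, J. Topol. {\bf 11} (2018) 559--601.

\bibitem{Pridham} J.P. Pridham, Unifying derived deformation theories, Adv. Math. {\bf 224} (2010) 772--826.

\bibitem{Quillen} D. Quillen, Rational homotopy theory, Ann. of Math. (2) {\bf 90} (1969) 205--295.

\bibitem{SS} S. Schwede and B. Shipley, Stable model categories are categories of modules, Topology {\bf 42} (2003) 103--153.

\bibitem{Shipley} B. Shipley, $H\mathbb Z$-algebra spectra are differential graded algebras, Amer. J. Math. {\bf 129} (2007) 351--379.

\bibitem{Zetto} M. Zetto, Enriched $\infty$-operads as marked algebras, arXiv:2607.06676.

\end{thebibliography}

\end{document}
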